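\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{Wandering sets of meromorphic functions\\ with arbitrary singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how badly recurrence can fail on the Julia set of a meromorphic function. A set is wandering if its forward images are pairwise disjoint. We show that almost every point of a wandering subset of the Julia set steps infinitely often from near infinity to near an asymptotic value, an accumulation point of singular values, or a value taken with unbounded multiplicities. In particular, for every entire or meromorphic function, the bounded orbits in the Julia set contain no wandering set of positive Lebesgue measure. Nothing is assumed about the singular set, and the iterates need not be injective on the wandering set.
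\end{abstract}

\section{Introduction}

The iterates of a meromorphic function $f$ are normal on the Fatou set and chaotic on the Julia set $J(f)$. Throughout, $f$ is either transcendental and meromorphic in $\C$, possibly entire, or rational of degree at least two. The starting point for describing Lebesgue typical orbits in $J(f)$ is an alternative due to H.~Bock, which we take from \cite{hemke}.

\begin{thm}[Bock]
One of the following holds.
\begin{itemize}
\item[(i)] $J(f)=\Ch$, and every set of positive measure is visited infinitely often by almost every orbit.
\item[(ii)] Almost every orbit in $J(f)$ has all its finite accumulation points in the closure of the orbits of the singular values.
\end{itemize}
\end{thm}

In case (i) the function is \emph{recurrent}: almost every point of a measurable set returns to it infinitely often. In case (ii) recurrence usually fails. M.~Rees \cite{rees} and M.~Lyubich \cite{lyubich} showed this for $\exp$. J.-M.~Hemke \cite{hemke} decided between the two cases for the functions $\int Pe^Q$ whose singular values are pre-periodic or escape exponentially. His non-recurrent orbits travel between infinity and the asymptotic values. He points out that bounded orbits in the Julia set are not understood and might have positive measure. They can indeed, by the work of X.~Buff and A.~Ch\'eritat \cite{bc}, and they need not be recurrent, by that of A.~Avila and M.~Lyubich \cite{al}.

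There is a stronger way for recurrence to fail, which is the measurable counterpart of a wandering domain. We call a measurable set $X$ \emph{wandering} if
\[\meas\big(f^n(X)\cap f^m(X)\big)=0\qquad\text{for all } 0\le n<m .\]
Julia sets of transcendental functions can contain wandering sets of positive measure. This happens for the sine function (remark \ref{sine}), and there are even wandering continua of positive measure \cite{mrw}. In these examples the orbits are unbounded.

The published results in the opposite direction rest on injectivity. D.~Sullivan \cite[Theorem 2]{sullivan} proved that a wandering subset of the Julia set of a rational function has measure zero if $f$ is injective along its orbit. His proof needs the singular set to be finite. Z.~Ye \cite{ye} recently replaced the deformation argument by an estimate of hyperbolic area. This led to the solution of the old problem whether wandering domains can have bounded orbits, by N.~Prochorov, L.~Rempe and J.~Waterman \cite{prw}, by K.~Drach, L.~Pardo-Sim\'on and B.~U\v{c}akar \cite{dpu}, and by Ye \cite{ye2}. In \cite[Theorem 1.3]{prw} Sullivan's measurable statement is extended to bounded orbits of arbitrary holomorphic maps, again assuming injectivity. W.~R.~Lim \cite{lim} deduced that wandering continua in the Julia set of an entire function have measure zero if the singular set is finite, or if their orbit is bounded and eventually avoids the singular set. There topology provides the injectivity. For a general measurable set nothing does, and the area argument breaks down, since $f$ may fold a set onto one of much smaller area.

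We remove the assumption of injectivity, for arbitrary singular sets, and identify the singularities that are responsible for wandering sets.

\begin{defn}
A value $a\in\Ch$ is \emph{tame} if there are a disc $B$ centered at $a$ and $d\in\mathbb N$ such that $f$ maps every component of $f^{-1}(B)$ properly onto $B$, with degree at most $d$ and with no critical value other than $a$. Otherwise $a$ is \emph{wild}.

An orbit $(f^n(z))_{n\ge0}$, defined for all $n$, is \emph{tame} if there is no sequence $n_k\to\infty$ such that $f^{n_k}(z)$ tends to $\infty$ and $f^{n_k+1}(z)$ tends to a wild value.
\end{defn}

By the classification of the coverings of a punctured disc, the wild values are the asymptotic values, the accumulation points of singular values, and the values taken with unbounded multiplicities. A bounded orbit is always tame, even if every value of $f$ is wild.

\begin{thm}\label{main}
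Let $X\subset J(f)$ be wandering. Then for almost every $z\in X$ there are a wild value $a$ and a sequence $n_k\to\infty$ with
\[f^{n_k}(z)\to\infty\qquad\text{and}\qquad f^{n_k+1}(z)\to a .\]
\end{thm}

\begin{cor}\label{bounded}
A wandering set $X\subset J(f)$ has measure zero if all its points have bounded orbits. It also has measure zero if $J(f)$ contains no wild value, for instance if $f$ is elliptic or rational.
\end{cor}

The theorem is a consequence of a statement about every single tame orbit.

\begin{thm}\label{porous}
Let $z\in J(f)$ have a tame orbit and not be pre-periodic. Then there is $\theta<1$ such that every wandering set $X$ satisfies
\[\liminf_{r\to0}\frac{\meas(X\cap B(z,r))}{\meas(B(z,r))}\le\theta .\]
\end{thm}

Although tame orbits need not be recurrent, they become so in every invertible factor.

\begin{thm}\label{factor}
Let $Z\subset J(f)$ be a measurable set of points with tame orbits such that $f(Z)\subset Z$. Let $T$ be an injective measurable self-map of a measurable space $\Omega$, and let $\pi:Z\to\Omega$ be measurable with $\pi\circ f=T\circ\pi$. Then for every measurable $A\subset\Omega$, almost every $z\in\pi^{-1}(A)$ returns to $\pi^{-1}(A)$ infinitely often.
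\end{thm}

For example, if $Z$ has positive measure, then Abel's equation $\pi\circ f=\pi+1$ has no measurable solution on $Z$.

In the third section we prove the technical theorem \ref{returns}. It says that two \emph{different} iterates blow up small neighborhoods of $z$ onto the \emph{same} disc, with controlled geometry. To find the disc we introduce a measure $\sigma_N$ of total mass $O(N)$, which records the obstructions to pulling back along the first $N$ steps of the orbit. Finitely many critical values contribute their orbits to $\sigma_N$. All other singularities, whose orbits cannot be counted, are replaced by the first $N$ push-forwards of Lebesgue measure. Since there are $N$ orbit points, a counting argument finds two of them that $\sigma_N$ does not keep apart. The principle that one iterate costs only a bounded amount is taken from \cite{ye,prw,dpu}, though we do not use hyperbolic area.

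The fourth section contains the proofs of the results above. In the last section we treat locally defined maps, continua and asymptotic pairs. We do not decide whether Lebesgue measure has only finitely many ergodic components on the tame orbits, nor whether an invariant subset of the Julia set on which $f$ is injective can have positive measure (see \cite{lim}).

\section{Basic tools}

The symbols $\dist$, $\diam$, $\meas$, the discs $B(z,r)$ and the neighborhoods $B(Y,r)$ refer to the spherical metric $2|dz|/(1+|z|^2)$. The norm of a derivative in this metric is written $\|g'\|$. Euclidean discs are denoted by $\Delta(a,r)$, and $\D=\Delta(0,1)$. Conformal means meromorphic and injective. For maps with values in a spherical disc of radius at most one, Koebe's theorems hold in the spherical metric up to absolute constants.

If $f$ is transcendental, we let $\infty$ belong to $J(f)$. Then $J(f)$ is always compact, and $x\in J(f)$ if and only if $f(x)\in J(f)$, whenever $f(x)$ is defined. Images and pre-images under $f^j$ refer to the open set on which $f^j$ is defined. We use that repelling periodic points are dense in $J(f)$; see \cite[Theorem 4]{bergweiler}.

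\begin{lem}\label{normal}
\begin{itemize}
\item[(a)] For every $\eta>0$ there is $\kappa>0$ such that $\diam f^j(B(x,\eta))\ge\kappa$ whenever $x\in J(f)$, $j\ge0$ and $f^j$ is defined on $B(x,\eta)$.
\item[(b)] No iterate $f^p$ with $p\ge1$ maps a disc that meets $J(f)$ into itself.
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose finitely many repelling periodic points that are $\eta/2$-dense in $J(f)$. At these points $\|(f^j)'\|$ has a positive lower bound independent of $j$. The disc $B(x,\eta)$ contains the disc of radius $\eta/2$ about one of them, so Cauchy's estimate gives the claim.

(b) The disc contains a repelling periodic point. A power of $f^p$ fixes this point, contrary to Schwarz's lemma.
\end{proof}

The next lemma is the only place where tameness is used.

\begin{lem}\label{local}
Let $z_n=f^n(z)$ be a tame orbit. There are a finite set $V$, an integer $d$ and $\delta\in(0,\frac1{10})$ with the following properties. Let $n\ge0$ and $x\in B(z_n,\delta)$. Let $Y\subset B(z_{n+1},2\delta)$ be a simply connected domain containing $f(x)$, and let $Y'$ be the component of $f^{-1}(Y)$ containing $x$.
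\begin{itemize}
\item[(a)] $Y'$ is simply connected and $f:Y'\to Y$ is proper of degree at most $d$. The degree is one if $Y\cap V=\emptyset$.
\item[(b)] If $Y$ is a Jordan domain with $\partial Y\cap V=\emptyset$, then $Y'$ is a Jordan domain and $f:\partial Y'\to\partial Y$ is a covering of the same degree.
\item[(c)] $\diam Y'\to0$ as $\diam Y\to0$, uniformly in $n$, $x$ and $Y$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B$ be a disc with center $a$, and let $\beta:\D\to B$ be a M\"obius map with $\beta(0)=a$. Call a component $U$ of $f^{-1}(B)$ \emph{standard of degree $k$} if there is a conformal map $\psi$ of $\D$ onto $U$ with $f(\psi(w))=\beta(w^k)$.

Let $L\subset\Ch^2$ be the closure of the set of pairs $(z_n,z_{n+1})$, and let $(x_0,a)\in L$. If $f$ is defined at $x_0$, then $a=f(x_0)$. For a small disc $B$ about $a$, the component $O$ of $f^{-1}(B)$ containing $x_0$ is standard. Otherwise $x_0=\infty$ and $a$ is tame. Then for a small disc $B$ about $a$ all components of $f^{-1}(B)$ are standard, of bounded degree, and we put $O=\Ch$.

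Finitely many of the sets $O\times\beta(\Delta(0,\frac12))$ cover $L$. Let $V$ consist of the corresponding centers $a$, and let $d$ bound the degrees. Choose $\delta$ so small that each $B(z_n,3\delta)\times B(z_{n+1},3\delta)$ lies in one of these sets.

Now (a) and (b) reduce to the same statements for $w\mapsto w^k$. So does (c), because the maps $\psi$ are equicontinuous on $\{|w|\le2^{-1/d}\}$. Indeed, those belonging to a given $B$ all omit the non-empty open set $f^{-1}(\Ch\setminus\overline B)$.
\end{proof}

Our counting argument involves no dynamics. The farthest-point ordering in its proof is a standard device from computational geometry \cite{gonzalez}.

\begin{lem}\label{count}
For all $K\ge4$ and $C_0\ge1$ there are $M\ge1$ and $t\in(0,1)$ with the following property. Let $W\subset\overline\D$ be a finite set with at least two points, and let $\sigma$ be a Borel measure on $\C$ with $\sigma(\C)\le C_0\,\#W$. Then one of the following holds.
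\begin{itemize}
\item[(A)] There is a conformal map $\phi:\D\to\Delta(0,2)$ such that $\sigma(\phi(\D))\le M$ and $\phi(\Delta(0,t))$ contains two points of $W$.
\item[(B)] There are $a\in W$ and $0<r\le8$ such that $\sigma(\{y:r<|y-a|<Kr\})<1$ and $\overline{\Delta(a,r)}$ contains two points of $W$.
\end{itemize}
\end{lem}

\begin{proof}
Assume that (B) fails. In this proof all distances are Euclidean, and $C$ denotes constants that depend only on $K$ and $C_0$.

Let $s(x)$ be the radius of the smallest closed disc about $x$ that contains two points of $W$. The function $s$ is positive and $1$-Lipschitz, and $s\le2$ on $\overline\D$. The discs $\Delta(x,s(x)/10)$ with $x\in W$ are disjoint. Extend $W$ to a maximal set $S\subset\overline\D$ with this property; it is finite. By maximality, for every $y\in\overline\D$ there is $x\in S$ with $|x-y|<(s(x)+s(y))/10$, which implies $|x-y|<s(x)/4$. So the discs $\Delta(x,s(x)/4)$, $x\in S$, cover $\overline\D$.

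Comparing areas, we see that for every $\lambda\ge1$
\begin{equation}\label{pack}
\#\{x\in S:\ \rho/\lambda\le s(x)\le\lambda\rho,\ |x-y|\le\lambda\rho\}
\end{equation}
is bounded independently of $y\in\C$, $\rho>0$ and $W$. On $\Delta(x,s(x)/2)$ the function $s$ lies between $s(x)/2$ and $3s(x)/2$. Hence each of these discs meets at most $C$ others.

\medskip
\emph{Step 1: $\#S\le C\,\#W$.} Let $x\in S$, put $s=s(x)$ and choose $a\in W$ with $|a-x|\le s$. The closed disc of radius $2s$ about $a$ contains two points of $W$. We say that $x$ is of the first kind if the annulus $\{2s<|y-a|<8Ks\}$ misses $W$, and of the second kind otherwise.

Let $x$ be of the first kind. Since (B) fails for $r=4s$, the annulus $A_x=\{4s<|y-a|<4Ks\}$ has mass at least one. For $y\in A_x$ the distance $\rho$ from $y$ to $W$ satisfies $2s\le\rho\le4Ks$, and $|x-y|\le(4K+1)s$. By the bound on \eqref{pack}, a point $y$ lies in at most $C$ of the sets $A_x$. So there are at most $C\sigma(\C)$ points of the first kind.

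To count the others, enumerate $W$ as $w_1,w_2,\dots$, where $w_k$ has the largest possible distance $s_k$ from $\{w_1,\dots,w_{k-1}\}$, and put $s_1=\infty$. The sequence $(s_k)$ is non-increasing. Let $x$ be of the second kind, and choose $b\in W$ with $2s<|b-a|<8Ks$. Let $l$ be the largest index with $s_l\ge s/2$. Every point of $W$ is at distance less than $s/2$ from $\{w_1,\dots,w_l\}$. Choose such points $w_i$ for $a$ and $w_j$ for $b$. They are distinct, and $k=\max(i,j)$ satisfies
\[s/2\le s_k\le|w_i-w_j|\le(8K+1)s,\qquad |x-w_k|\le(8K+2)s .\]
By the bound on \eqref{pack}, each $k$ arises from at most $C$ points $x$. This completes step 1.

\medskip
\emph{Step 2: a short chain.} Join two points of $S$ by an edge if their discs $\Delta(x,s(x)/4)$ meet. The resulting graph is connected and has degree at most $C$. Give the vertex $x$ the weight $1+\sigma(\Delta(x,s(x)/2))$. The total weight is at most $C\,\#W$.

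Walk around a spanning tree, using each edge twice. Each vertex is visited at most $C$ times. The first visits to the points of $W$ cut out $\#W-1$ consecutive sub-walks, each joining two different points of $W$. The sum of their weights is at most $C\,\#W$. Hence one of them, say $x_0,\dots,x_l$, has weight at most a constant $M$ that depends only on $K$ and $C_0$. Thus $l<M$, and
\[O=\bigcup_{i=0}^l\Delta(x_i,s(x_i)/2)\subset\Delta(0,2)\]
satisfies $\sigma(O)\le M$.

\medskip
\emph{Step 3: the disc.} We have $|x_i-x_{i+1}|\le(s(x_i)+s(x_{i+1}))/4$, and therefore $\frac35\le s(x_{i+1})/s(x_i)\le\frac53$. Normalize by a similarity so that $x_0=0$ and $s(x_0)=1$. For each $l<M$, the configurations of centers and radii that satisfy these inequalities form a compact set.

For each configuration the set $O$ is connected. So it contains a relatively compact simply connected domain containing $x_0$ and $x_l$. A Riemann map $\phi$ of this domain has $x_0,x_l\in\phi(\Delta(0,t))$ for some $t<1$. The same $\phi$ and $t$ work for all nearby configurations. By compactness $t$ can be chosen independently of the configuration, which gives (A).
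\end{proof}

\section{Two iterates onto one disc}

\begin{thm}\label{returns}
Let $z_n=f^n(z)$ be a tame orbit of pairwise distinct points. Suppose that every connected set containing two of these points meets $J(f)$. Then there is $c>0$ such that for every $\eta>0$ there exist integers $0\le n<m$, a number $R\in(1,2)$ and a conformal map $\phi:\Delta(0,R)\to\Ch$ with the following property. For $k=n$ and for $k=m$ there is a domain $G_k\ni z$ such that
\begin{itemize}
\item[(a)] $f^k(G_k)=\phi(\D)$;
\item[(b)] $G_k$ meets $J(f)$ and $\diam G_k<\eta$;
\item[(c)] $f^k$ is defined on $B(G_k,c\diam G_k)$ and maps this set into $\phi(\Delta(0,R))$.
\end{itemize}
\end{thm}

\begin{rmk}
The assumption on connected sets holds if $z\in J(f)$, and also if $z$ lies in a wandering domain. The discs $\phi(\D)$ become small as $\eta\to0$. This distinguishes the theorem from the argument behind Bock's case (i), which uses discs of a fixed size.
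\end{rmk}

For the rest of this section we fix the orbit, and $V$, $d$, $\delta$ as in lemma \ref{local}. Put $\Lambda=4\pi/\delta^2$. For $N\ge1$ define a Borel measure on $\Ch$ by
\begin{align*}
\sigma_N(Y)={}&N\meas(Y)+\Lambda\sum_{j=0}^N\meas(f^{-j}(Y))\\
&+\#\{(v,j):v\in V,\ 0\le j\le N,\ f^j(v)\in Y\}+\#\{0\le j\le N:z_j\in Y\}.
\end{align*}
There is a constant $C_1\ge1$ such that
\begin{equation}\label{mass}
\sigma_N(\Ch)\le C_1N\qquad\text{for all }N.
\end{equation}
A set is called \emph{light} if its mass is less than one. A light set contains none of the points $f^j(v)$ and $z_j$ with $j\le N$. It may contain any number of other post-singular points.

The next lemma shows that these do no harm. Controlling inverse branches by length and area is an old idea, see \cite{bd}; here all steps are treated simultaneously.

\begin{lem}\label{light}
Let $\phi:\D\to\Ch$ be conformal with light image, and let $k\le n\le N$. Let $x_0=\phi(0),x_1,\dots,x_k$ be points with $f(x_j)=x_{j-1}$ for $j\ge1$ and $\dist(x_j,z_{n-j})<\delta$ for all $j$. Then there is a conformal map $g:\Delta(0,\frac12)\to B(x_k,\delta)$ with $g(0)=x_k$ and $f^k\circ g=\phi$.
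\end{lem}

\begin{proof}
Put $r_{-1}=1$ and $g_0=\phi$. Suppose that $g_j$ is conformal on $\Delta(0,r_{j-1})$, with $g_j(0)=x_j$ and $f^j\circ g_j=\phi$. Let $r_j\le r_{j-1}$ be the largest radius with $g_j(\Delta(0,r_j))\subset B(x_j,\delta)$. This image is simply connected and lies in $B(z_{n-j},2\delta)$. It misses $V$, because $f^j$ maps it into a light set. So if $j<k$, lemma \ref{local}(a) provides $g_{j+1}$ on $\Delta(0,r_j)$. It remains to show that $r_k\ge\frac12$.

For $r_j<r<r_{j-1}$ the Jordan domain $g_j(\Delta(0,r))$ has diameter at least $\delta$ and measure less than $1/\Lambda$. Its boundary therefore has length at least $\delta$. Otherwise the boundary would lie in a disc of radius less than $\delta/2$, and the domain would either lie in this disc or contain its exterior. By the Cauchy--Schwarz inequality,
\[\delta^2\le\Big(\int_0^{2\pi}\|g_j'(re^{i\vartheta})\|\,r\,d\vartheta\Big)^2\le2\pi\int_0^{2\pi}\|g_j'(re^{i\vartheta})\|^2\,r\,d\vartheta .\]
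Integrating over $r$ and using the injectivity of $g_j$, we get
\[\delta^2(r_{j-1}-r_j)\le2\pi\meas\big(f^{-j}(\phi(\D))\big).\]
Summing over $0\le j\le k$ gives $1-r_k\le2\pi/(\delta^2\Lambda)=\frac12$.
\end{proof}

Let $0<\ep\le\frac12$, and let $\phi$ be conformal on $\Delta(0,1+\ep)$. We say that $Y=\phi(\D)$ has a \emph{light $\ep$-collar} if $\phi(\{1-\ep<|w|<1+\ep\})$ is light. We then write $Y^+=\phi(\Delta(0,1+\ep))$. If $z_n\in Y$, the \emph{pull-backs of $Y$ from time $n$} are the components $Y_j$ of $f^{-j}(Y)$ that contain $z_{n-j}$, for $0\le j\le n$. Thus $Y_j$ is a component of $f^{-1}(Y_{j-1})$.

The following lemma is in the spirit of R.~Ma\~n\'e's shrinking argument \cite{mane}.

\begin{lem}\label{collar}
For $0<\ep\le\frac12$ and $D\in\mathbb N$ there is $c=c(\ep,D)>0$ such that for every $\eta>0$ there is $\kappa>0$, independent of $N$, with the following property.

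Let $Y$ have a light $\ep$-collar, let $Y$ meet $J(f)$, and let $\diam Y^+<\kappa$. Let $k\le n\le N$ and $z_n\in Y$. Suppose that at most $D$ of the pull-backs $Y_0,\dots,Y_{k-1}$ from time $n$ meet $V$. Then $f^k(Y_k)=Y$, the domain $Y_k$ meets $J(f)$, $\diam Y_k<\eta$, and
\begin{equation}\label{space}
f^k\text{ is defined on }B(Y_k,c\diam Y_k)\text{ and maps it into }Y^+ .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\eta<\delta$, and that in lemma \ref{local} the inequality $\diam Y<\eta$ implies $\diam Y'<\delta$. We will take $\kappa\le\eta$.

We prove the conclusions for all $j\le k$ by induction. At the same time we show that $Y_j$ is a Jordan domain and that $f^j:\partial Y_j\to\partial Y$ is a covering of degree at most $d^{\,\nu}$, where $\nu\le D$ is the number of $i<j$ for which $Y_i$ meets $V$.

Suppose that all this holds for the indices less than $j$. If $j\ge1$, then $\partial Y_{j-1}$ misses $V$, since $f^{j-1}$ maps it into the collar. So lemma \ref{local} shows that $Y_j$ is a Jordan domain with $f^j(Y_j)=Y$ and $\diam Y_j<\delta$, and it gives the statement about the covering. For $j=0$ these facts are clear. In particular $Y_j$ meets $J(f)$.

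Parametrize $\partial Y_j$ by $\gamma:\mathbb R/2\pi q\mathbb Z\to\partial Y_j$ so that $f^j(\gamma(\vartheta))=\phi(e^{i\vartheta})$; here $q\le d^D$. The points $x_l=f^{j-l}(\gamma(\vartheta))$ lie on $\partial Y_l$ and hence in $B(z_{n-l},\delta)$. Apply lemma \ref{light} to $w\mapsto\phi(e^{i\vartheta}+\ep w)$. We obtain a conformal map
\[g_\vartheta:\Delta(e^{i\vartheta},\ep/2)\to B(z_{n-j},2\delta),\qquad g_\vartheta(e^{i\vartheta})=\gamma(\vartheta),\quad f^j\circ g_\vartheta=\phi .\]
By uniqueness of lifts, $g_\vartheta(e^{i\vartheta'})=\gamma(\vartheta')$ for $|\vartheta'-\vartheta|\le\ep/4$. Koebe's distortion theorem shows that $\|\gamma'\|$ changes by at most an absolute factor on such an interval. Hence
\[\diam Y_j\le\operatorname{length}(\gamma)\le C\min_\vartheta\|\gamma'(\vartheta)\|,\]
where $C$ depends only on $\ep$ and $d^D$. By Koebe's one-quarter theorem, the image of $g_\vartheta$ contains $B(\gamma(\vartheta),c\diam Y_j)$, with $c>0$ depending only on $\ep$ and $d^D$. This holds for every $\vartheta$, and proves \eqref{space} for $j$.

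Finally, let $\kappa$ be at most the constant that lemma \ref{normal}(a) gives for the radius $c\eta$. By \eqref{space}, $f^j$ maps a disc of radius $c\diam Y_j$ about a point of $J(f)$ onto a set of diameter less than $\kappa$. Therefore $\diam Y_j<\eta$, which completes the induction.
\end{proof}

\begin{proof}[Proof of theorem \ref{returns}]
We first choose the constants. Put
\[c_1=c(\tfrac12,2\,\#V),\qquad K=4+30/c_1 .\]
Let $M$ and $t$ be given by lemma \ref{count} for $K$ and $C_0=2C_1$. Put
\[\ep=\frac{1-t}{4(\lfloor M\rfloor+1)},\qquad c=\min\{c_1,c(\ep,\lfloor M\rfloor)\}.\]
None of these depends on $\eta$ or $N$. Let $\eta>0$, and let $N$ be large.

At least half of the points $z_0,\dots,z_N$ lie in $\{|y|\le1\}$, or at least half lie in $\{|y|\ge1\}$. In the latter case we use $1/y$ as the coordinate on the sphere; this change is an isometry. Let $W$ consist of those of these points that lie in the closed unit disc of the chosen coordinate. By \eqref{mass}, lemma \ref{count} applies to $W$ and $\sigma_N$.

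In both of its cases we find a domain $Y$ with a light collar that contains two points $z_n$, $z_m$ with $n<m\le N$. Such a domain meets $J(f)$. We then check that lemma \ref{collar} applies to all pull-backs of $Y$ from time $n$ and from time $m$. The last pull-backs are the required domains $G_n$ and $G_m$.

\medskip
\emph{Case (A).} Let $\phi_0$ be the conformal map given by lemma \ref{count}. Divide $\{t<|w|<\frac{1+t}2\}$ into $\lfloor M\rfloor+1$ concentric annuli of width $2\ep$. One of them has a light image under $\phi_0$. Let $\rho$ be its middle radius, and put $\phi(w)=\phi_0(\rho w)$. Then $Y=\phi(\D)$ has a light $\ep$-collar and contains two points of $W$.

We have $\meas(\phi_0(\D))\le M/N$. By the mean value inequality for $|\phi_0'|^2$, this gives $|\phi_0'|=O(N^{-1/2})$ on $\Delta(0,\frac{1+t}2)$. So $\diam Y^+=O(N^{-1/2})$.

If a pull-back $Y_j$ contains $v\in V$, then $f^j(v)\in Y$. Since $\sigma_N(Y)\le M$, this happens for at most $\lfloor M\rfloor$ indices $j$. So lemma \ref{collar} applies when $N$ is large.

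\medskip
\emph{Case (B).} Put $\phi(w)=a+2rw$. Then $Y=\Delta(a,2r)$ has a light $\frac12$-collar, and $Y^+=\Delta(a,3r)$. The collar lies in $\Delta(0,26)$ and has measure less than $1/N$, so $r=O(N^{-1/2})$. The annulus $\{r<|y-a|<Kr\}$ is light and thus contains none of $z_0,\dots,z_N$.

Now $Y$ itself may have large mass. Instead of bounding it, we let $n<m\le N$ be the \emph{first two} times at which the orbit is in $Y$. Let $l\in\{n,m\}$, and let $Y_j$ be the pull-backs of $Y$ from time $l$. We show by induction on $k\le l$ that at most $2\,\#V$ of $Y_0,\dots,Y_{k-1}$ meet $V$. This is trivial for $k=0$.

Assume it for some $k<l$. For large $N$, lemma \ref{collar} then applies to each of $Y_0,\dots,Y_k$, with the constant $c_1$. Suppose that $v\in V$ lies in $Y_i\cap Y_j$ with $i<j\le k$, and put $p=j-i$. Then $y=f^i(v)$ lies in $Y\cap Y_p$.

The spherical diameter of $Y^+$ is at most $12r$. If $c_1\diam Y_p>12r$, then $Y^+\subset B(y,c_1\diam Y_p)$, and \eqref{space} gives $f^p(Y^+)\subset Y^+$. This contradicts lemma \ref{normal}(b). Hence $\diam Y_p\le12r/c_1$. For large $N$ the Euclidean diameter of $Y_p$ is therefore at most $30r/c_1$, and so $Y_p\subset\Delta(a,Kr)$.

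It follows that $z_{l-p}\in\Delta(a,Kr)$. As the annulus contains no orbit point, $z_{l-p}\in Y$. By the choice of $n$ and $m$, this forces $l=m$ and $j-i=m-n$. Consequently no $v\in V$ lies in three of the domains $Y_0,\dots,Y_k$. This proves the claim for $k+1$.

For $k=l$ the claim is the assumption of lemma \ref{collar}, and the proof is complete.
\end{proof}

\section{Wandering sets}

We now prove the results stated in the introduction. Images of Lebesgue measurable sets under the iterates are measurable, and pre-images of null sets are null.

\begin{proof}[Proof of theorem \ref{porous}]
Theorem \ref{returns} applies to the orbit of $z$. Let $\eta>0$ be small, and let $n$, $m$, $\phi$, $G_n$, $G_m$ be as in that theorem. For $k\in\{n,m\}$ put
\[\rho_k=\diam G_k,\qquad F_k=\phi^{-1}\circ f^k,\qquad E_k=\{w\in\D:\phi(w)\notin f^k(X)\}.\]
The function $F_k$ is holomorphic and bounded by $2$ on $B(G_k,c\rho_k)$. By Cauchy's estimate, its derivative on $G_k$, taken with respect to the spherical metric in the domain, is at most $C/(c\rho_k)$, where $C$ is an absolute constant. Since $F_k(G_k)=\D$, we have $E_k\subset F_k(G_k\setminus X)$. So the Euclidean area of $E_k$ is at most
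\[\frac{C^2}{c^2\rho_k^2}\,\meas\big(B(z,\rho_k)\setminus X\big).\]

As $X$ is wandering, $E_n\cup E_m$ covers $\D$ up to a null set. One of the two sets therefore has area at least $\pi/2$. For that $k$ we have $\rho_k<\eta$ and
\[\meas\big(B(z,\rho_k)\setminus X\big)\ge\frac{c^2}{2C^2}\,\pi\rho_k^2\ge\frac{c^2}{2C^2}\meas\big(B(z,\rho_k)\big).\]
The constant $c$ depends neither on $\eta$ nor on $X$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{main} and corollary \ref{bounded}]
Only countably many points are pre-periodic or have an orbit that is not defined for all times. Almost every other point of $X$ is a Lebesgue density point of $X$. By theorem \ref{porous} its orbit is not tame. This proves the theorem. The orbit is then unbounded, and the wild value $a$ lies in the closed set $J(f)$, which proves the corollary.
\end{proof}

\begin{proof}[Proof of theorem \ref{factor}]
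Put $A_0=A\setminus\bigcup_{n\ge1}T^{-n}(A)$ and $X=\pi^{-1}(A_0)$. Suppose that $f^n(x)=f^m(y)$ with $x,y\in X$ and $n<m$. Since $T$ is injective, $T^{m-n}(\pi(y))=\pi(x)\in A$, contrary to $\pi(y)\in A_0$. So $X$ is wandering, and it has measure zero by theorem \ref{main}. A point of $\pi^{-1}(A)$ that returns only finitely often lies in the null set $\bigcup_{n\ge0}f^{-n}(X)$.
\end{proof}

\begin{rmk}\label{sine}
Wild orbits do carry wandering sets. Let $f$ be transcendental entire, with maximum modulus $M(r)$. Choose $R_0$ such that $M(r)>r$ for $r\ge R_0$, and put $R_{k+1}=M(R_k)$. Let $L(w)$ be the least $k\ge0$ with $|w|\le R_k$. Then $L(f(w))\le L(w)+1$, so $L(f^n(z))-n$ is non-increasing. On the fast escaping set this sequence is bounded below, and its limit $\pi(z)$ satisfies $\pi\circ f=\pi+1$. Hence the fast escaping set is a countable union of wandering sets.

For $\sin z$ the fast escaping points in the Julia set have positive measure, by the construction of C.~McMullen \cite{mcmullen}. Here $\infty$ is the only wild value. So tameness cannot be dropped, even for a function with two critical values and no finite asymptotic value.
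\end{rmk}

\section{Other applications}

The proof uses very little global information about $f$. It gives the following local result, which removes the injectivity assumption from the measurable statement in \cite{prw}.

\begin{thm}
Let $U\subset\Ch$ be open, and let $f:U\to\Ch$ be meromorphic and non-constant on every component. Let $T$ be the set of points at which all iterates are defined. Suppose that $X\subset T\setminus\inte T$ is wandering, and that the orbit of each point of $X$ has compact closure in $U$. Then $\meas(X)=0$.
\end{thm}

\begin{proof}
We use the compact set $J=\Ch\setminus\inte T$ in place of the Julia set. Since $f$ is open, a point $x\in U$ lies in $J$ if and only if $f(x)$ does. A point of $J$ with period $p$ is an isolated fixed point of $f^p$, so only countably many points of $J$ are pre-periodic.

Lemma \ref{local} holds for orbits with compact closure in $U$; only the first type of pair $(x_0,a)$ occurs in its proof. Lemma \ref{normal}(b) holds because a disc that is mapped into itself lies in $T$.

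If lemma \ref{normal}(a) failed, there would be $x\in J$, a disc $B$ about $x$, and iterates $f^{j_k}$ defined on $B$ with $\diam f^{j_k}(B)\to0$. If $(j_k)$ is unbounded, then $B\subset T$. If it is bounded, then some iterate is constant on $B$. Both are impossible.

Nothing else was used in the proofs of theorems \ref{returns} and \ref{porous}. So almost no point of $X$ is a density point of $X$.
\end{proof}

For particular classes of functions theorem \ref{main} takes a simpler form. Suppose that $f$ has finitely many critical points and finitely many asymptotic values, as do the functions with rational Schwarzian derivative considered in \cite{hemke}. Then the wild values are exactly the asymptotic values. So almost every point of a wandering subset of $J(f)$ accumulates at an asymptotic value, possibly $\infty$.

Corollary \ref{bounded} also shows that a wandering continuum in the Julia set has measure zero if its points have bounded orbits. The condition in \cite{lim} that the orbit eventually avoids the singular set is therefore not needed.

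Theorem \ref{returns} applies in the Fatou set as well. If a point $z$ of a wandering domain had a tame orbit, then by part (b) arbitrarily small neighborhoods of $z$ would meet $J(f)$, which is absurd. This gives another proof of the known theorems on wandering domains in \cite{sullivan,prw,dpu,ye2}, for rational functions and for bounded orbits.

Finally, we show that typical bounded orbits in the Julia set never approach each other permanently.

\begin{thm}
Let $y$ be a point with bounded orbit, or any point if $f$ is rational. Then
\[X=\{z\in J(f):\dist(f^n(z),f^n(y))\to0\}\]
has measure zero.
\end{thm}

\begin{proof}
All points of $X$ have tame orbits, so we may assume that $X$ is not wandering. Then $f^n(X)$ meets $f^m(X)$ for some $n<m$. With $p=m-n$ this implies $\dist(f^{k+p}(y),f^k(y))\to0$.

The closure of the orbit of $y$ is a compact invariant set, near which $f^p$ is meromorphic. The set $\Gamma$ of accumulation points of the orbit consists of fixed points of $f^p$, and hence is a finite union of cycles. Since $X\ne\emptyset$, we have $\Gamma\subset J(f)$. In particular $\Gamma$ contains no critical point, and $f$ is injective on a small neighborhood $O$ of $\Gamma$.

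For $i\in\mathbb N$ let $X_i$ be the set of $z\in J(f)$ whose whole orbit lies in $O$ and which satisfy
\[\dist(z,\Gamma)\ge1/i>\dist(f^k(z),\Gamma)\qquad\text{for all }k\ge1 .\]
Suppose that $f^k(x)=f^l(x')$ with $x,x'\in X_i$ and $k<l$. Injectivity gives $x=f^{l-k}(x')$, which is impossible. So $X_i$ is wandering, and it has measure zero by corollary \ref{bounded}. Every point of $X$ converges to $\Gamma$, and so is eventually mapped into $\Gamma$ or into some $X_i$. Hence $\meas(X)=0$.
\end{proof}

By Fubini's theorem, $\limsup_{n\to\infty}\dist(f^n(z),f^n(y))>0$ for almost every pair $(z,y)$ of points in $J(f)$ with bounded orbits.

\end{document}
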